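\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\co{\mathcal O}
\def\cm{\mathcal M}
\def\cl{\mathcal L}
\def\fp{\mathfrak p}
\def\fd{\mathfrak d}
\def\fm{\mathfrak m}
\def\fS{\mathfrak S}
\def\s{\sigma}
\def\th{\theta}
\def\L{\Lambda}
\def\G{\Gamma}
\def\ge{\geqslant}
\def\le{\leqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

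\title[Non-affine strata of Hilbert modular varieties]{Hasse invariants, exchange relations and non-affine strata of Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Shimura varieties with good reduction, Ekedahl-Oort strata are affine up to adding cusps, and their inclusions are affine morphisms. We show that both statements fail for the EKOR strata of He and Rapoport, for every prime $p$, and already for Hilbert modular varieties. Suppose that one prime lies over $p$, with ramification index $e$ and residue degree $f$. The stratum of the Rapoport locus on which all partial Hasse invariants vanish has projective closure. We prove that its inclusion is not an affine morphism if $f\ge 3$ and $e-1\ge 8p^{f/(f-2)}$, and that the stratum is affine if $e\le p$. We also obtain non-affine truncation strata for the loop group of $GL_6$ over every finite field.
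\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} This paper is about whether the Ekedahl-Oort stratification keeps its affineness properties at a prime of bad reduction.

At hyperspecial level these properties are well understood. The strata are quasi-affine, by Oort \cite{O2} for Siegel varieties and by Goren and Oort \cite{GO} for Hilbert modular varieties. The inclusion of a stratum is an affine morphism. This is the purity theorem of Nicole, Vasiu and Wedhorn \cite{NVW} and of Wedhorn and Yatsyshyn \cite{WY}. Boxer \cite{Bo} and Goldring and Koskivirta \cite{GK} constructed Hasse invariants on the closures of the strata. They deduced that the strata become affine when extended to the minimal compactification. In particular, a stratum with projective closure is affine.

At parahoric level the role of these strata is played by the EKOR strata of He and Rapoport \cite{HR}. Their quasi-affineness was proved by G\"ortz and Yu \cite{GY} for Siegel varieties with Iwahori level, and by Shen, Yu and Zhang \cite{SYZ} in much greater generality. This leaves two questions.

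\begin{itemize}
\item Is an EKOR stratum with projective closure affine?
\item Is the inclusion of an EKOR stratum an affine morphism?
\end{itemize}

Deligne-Lusztig varieties are affine once the field has more elements than the Coxeter number \cite[9.7]{DL}. So one might expect positive answers at least when $p$ is large compared with the Coxeter number. As far as we know, this has not been decided in the literature. We show that both answers are negative for every $p$, with groups of Coxeter number $2$.

\subsection{} Let $E$ be a totally real field with $p\co_E=\fp^e$ and $\co_E/\fp=\FF_{p^f}$. Such fields exist for all $p,e,f$. Let $\cm$ be the special fiber of the Deligne-Pappas model of the Hilbert modular variety. Let $Z\subset\cm$ be the part of the Rapoport locus on which all $f$ partial Hasse invariants vanish. It is an EKOR stratum and its closure is projective, so cusps play no role. The definitions are recalled in Section \ref{sec:hmv}.

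\begin{thmA}
Suppose that $f\ge 3$ and $e-1\ge 8p^{f/(f-2)}$. Then the inclusion $Z\to\cm$ is not an affine morphism. In particular, $Z$ is not affine.
\end{thmA}

Thus the boundary of $Z$ in its closure cannot be cut out by a Hasse invariant of any weight. The corresponding Kottwitz-Rapoport stratum at Iwahori level is not affine either (Corollary \ref{KR}).

\subsection{} The ramification in Theorem A has to be large.

\begin{thmB}
The stratum $Z$ is always quasi-affine. If $e\le p$, then it is affine.
\end{thmB}

For each $e\ge 8p+2$, Theorem A applies to all sufficiently large $f$. Hence the best bound on $e$ that guarantees affineness for all $f$ lies between $p$ and $8p+1$.

\subsection{} The phenomenon is local, and it also occurs for a fixed split group. Let $k=\bar\FF_q$, and let $\s$ be the $q$-Frobenius on the coefficients of $k((t))$. Let $K=GL_n(k[[t]])$ and let $K_1$ be its first congruence subgroup. Following Viehmann \cite{V}, the {\it truncation} of $b\in GL_n(k((t)))$ is the $K$-$\s$-conjugacy class of $K_1bK_1$. In a family, the locus with a given truncation is locally closed.

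\begin{thmC}
Let $n\ge 6$ and let $q$ be any prime power. There is a family $b\in GL_n(\co(\mathbb A^6_k)((t)))$ for which some truncation stratum in $\mathbb A^6_k$ is not affine.
\end{thmC}

\subsection{} Theorems A and C come from one explicit scheme $Y$. It is the open subset $x\neq 0$ of the affine scheme with equations
$$x_i^q\,\th_i=x_{i-1}^N+x_{i+1}^{q^2N},\qquad i\in\ZZ/f.$$
These are Frobenius twists of the exchange relations of a cluster algebra whose quiver is an oriented cycle with $N$-fold arrows. We prove that a regular function on $Y$ is a Laurent polynomial in the $x_i$ with no term of negative degree, so that $Y$ is not affine. The model for this is the grading argument for the Markov cluster algebra of Berenstein, Fomin and Zelevinsky \cite{BFZ}; see also Speyer \cite{Sp}. Our relations are not homogeneous, and we replace the grading by a minimum principle.

We then map $Y$ to the stratum by gluing $f$ copies of the Kleinian slice in the affine Grassmannian of $GL_2$ (cf.\ \cite{MOV}). The proof of Theorem B follows the method of \cite[9.7]{DL}. It uses the filtrations of Pappas and Rapoport \cite{PR} and the Hasse invariants of Reduzzi and Xiao \cite{RX}.

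We do not decide whether $Z$ is affine for the remaining pairs $(e,f)$. The Newton polygon is not assumed constant in our families, so we make no claim about the affineness of a single affine Deligne-Lusztig variety.

\section{Hilbert modular varieties}\label{sec:hmv}

\subsection{}\label{dp} Let $k=\bar\FF_p$ and $\co=\co_E\otimes\ZZ_p$. Let $\pi$ be a uniformizer of $\co$ and $\fd$ the different of $E$. We denote by $\cm$ the moduli scheme over $k$ of abelian schemes $A$ of dimension $ef$ with an action of $\co_E$, a $\fd^{-1}$-polarization $A\otimes_{\co_E}\fd^{-1}\cong A^\vee$, and a full level structure of fixed level $\ge 3$ prime to $p$. See \cite{DP}. We use the following standard facts.

(1) The scheme $\cm$ is quasi-projective, and the determinant $\omega$ of the Hodge bundle is ample. The locus of $p$-rank zero is projective (cf.\ \cite{O1}).

(2) The first de Rham cohomology $H$ of the universal abelian scheme is locally free of rank $2$ over $\co_E\otimes\co_\cm$. The polarization makes it self-dual over this ring.

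(3) The decomposition $\co_E\otimes k=\prod_{i\in\ZZ/f}k[\pi]/(\pi^e)$ gives $H=\bigoplus H_i$. We number the factors so that Frobenius induces maps $F:H_{i+1}^{(p)}\to H_i$. The image $C_i$ of this map is a subbundle of rank $e$, and $\bigotimes_i\det(H_i/C_i)\cong\omega^p$.

\subsection{}\label{defZ} Let $Z\subset\cm$ be the reduced locally closed subscheme whose geometric points satisfy

(Z1) for each $i$, the map $H_{i+1}^{(p)}/\pi\to H_i/\pi$ induced by $F$ is nonzero;

(Z2) $F^2=0$ on $H/\pi H$.

Condition (Z1) says that each $H_i/C_i$ is a cyclic $k[\pi]$-module. It defines the Rapoport locus. On this locus, (Z2) is the vanishing of the partial Hasse invariants of \cite{AG}. By (Z2), the $p$-rank is zero on $Z$. Hence the closure of $Z$ is projective.

\begin{lem}\label{normal}
Let $\mathfrak o$ be a discrete valuation ring with uniformizer $t$. Let $A\in M_2(\mathfrak o)$ have determinant of valuation $e\ge1$. Suppose that the upper right entry of $A$ is a unit and the other entries lie in $t\mathfrak o$. Then
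$$A=g\,\tau\,w\,g',\qquad w=\begin{pmatrix}0&1\\-t^e&0\end{pmatrix},$$
where $g,g'\equiv 1 \bmod t$ and $\tau\in GL_2(\mathfrak o)$ is diagonal.
\end{lem}

\begin{proof}
We have
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}1&0\\d/b&1\end{pmatrix}\begin{pmatrix}0&b\\-(ad-bc)/b&0\end{pmatrix}\begin{pmatrix}1&0\\a/b&1\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{}\label{ekor} At a point of $Z$, the image of $F$ in $H_i/\pi$ is a line, and this line is also the kernel of $F$ on $H_i/\pi$. Choose a basis of each component of the Dieudonn\'e module whose first vector lifts this line. Then each of the $f$ matrices of $F$ has the shape in Lemma \ref{normal}. So $F$ lies in the Iwahori double coset of $(w,\dots,w)$. Conversely, every element of this double coset satisfies (Z1) and (Z2). The element $(w,\dots,w)$ has minimal length in its double coset under the finite Weyl group. Thus $Z$ is the EKOR stratum attached to it in \cite{HR}.

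\section{Regular functions on $Y$}

\subsection{}\label{defY} In this section $k$ is any field, and $q\ge 2$, $f\ge 3$ and $N$ are integers with
\[\tag{$*$} N\ge 8q^{f/(f-2)}.\]
Indices $i$ run over $\ZZ/f$. Set $P_i=x_{i-1}^N+x_{i+1}^{q^2N}$ and
$$R=k[x_i,\th_i]_{i\in\ZZ/f}\big/\big(x_i^q\th_i-P_i\big)_{i\in\ZZ/f},\qquad \bar Y=\Spec R.$$
Let $Y\subset\bar Y$ be the open subscheme on which some $x_i$ is nonzero. If $x_i$ and $x_{i+1}$ vanish at a point of $\bar Y$, then so does $x_{i+2}$. Hence

(a) no two consecutive coordinates $x_i,x_{i+1}$ vanish at a point of $Y$.

The open subscheme of $Y$ on which all $x_i$ are nonzero is the torus $\Spec k[x_i^{\pm1}]_{i}$. The restriction of $g\in\co(Y)$ to this torus is a Laurent polynomial. We write $\Supp(g)\subset\ZZ^{\ZZ/f}$ for the set of its exponents. Let $\delta_i$ be the standard basis of $\ZZ^{\ZZ/f}$ and put $v_i=\delta_{i-1}-q^2\delta_{i+1}$.

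\begin{lem}\label{string}
Let $g\in\co(Y)$ and $m\in\Supp(g)$. Suppose that $m_i=-a<0$. Then there are $m',m''\in\Supp(g)\cap(m+\ZZ v_i)$ such that $m'-m''=nv_i$ with $n\ge Na/q$.
\end{lem}

\begin{proof}
Let $B$ be the ring of Laurent polynomials in the $x_j$ with $j\neq i$. The open subscheme of $Y$ on which these $x_j$ are nonzero has coordinate ring $B[x_i,\th_i]/(x_i^q\th_i-P_i)$. So $g$ restricts to a $B$-linear combination of the elements $x_i^s\th_i^r=x_i^{s-qr}P_i^r$ with $r,s\ge 0$. If $s-qr=-a$, then $r\ge r_0:=\lceil a/q\rceil$. Therefore the coefficient of $x_i^{-a}$ in $g$ is divisible in $B$ by $P_i^{r_0}$.

Up to a unit of $B$, the polynomial $P_i$ is $1+z^N$ with $z=x^{v_i}$. Multiplication by $1+z^N$ respects the decomposition of $B$ according to the cosets of $\ZZ v_i$. Hence the part of $g$ supported on $m+\ZZ v_i$ has the form $x^m\,h(z)\,(1+z^N)^{r_0}$ with $0\neq h\in k[z^{\pm1}]$. Its two extreme exponents differ by $nv_i$ with $n\ge Nr_0$.
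\end{proof}

\subsection{} We next choose linear forms that are constant along these segments. Set $\rho=\frac14q^{-2/(f-2)}$.

\begin{lem}\label{forms}
There exist real numbers $c_1,\dots,c_{f-1}$ and linear forms $\phi_i$ on $\RR^{\ZZ/f}$ such that

(1) $c_1=\rho$, $c_{j+1}\ge\rho c_j$ for $1\le j\le f-2$, and $c:=\sum_j c_j<1$;

(2) $m_i=\phi_i(m)-\sum_{j=1}^{f-1}c_j\,\phi_{i-j}(m)$ for all $m$ and $i$;

(3) $\phi_i(v_i)=0$ for all $i$.
\end{lem}

\begin{proof}
For $\epsilon\in[\rho^{f-1},\rho]$, put $c_j=\rho^j$ for $j\le f-2$ and $c_{f-1}=\epsilon$. Since $\rho\le\frac14$, we have $c\le\frac13+\frac14=\frac7{12}$. Thus (1) holds. Define $b_j\ge0$ for $j\in\ZZ/f$ by
$$\sum_j b_jz^j=\sum_{r\ge0}\Big(\sum_{j=1}^{f-1}c_jz^j\Big)^r\qquad\text{in }\RR[z]/(z^f-1).$$
Then $\phi_i(m)=\sum_jb_jm_{i-j}$ satisfies (2), and $\phi_i(v_i)=b_1-q^2b_{f-1}$. This number depends continuously on $\epsilon$. It suffices to show that it changes sign.

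Let $\epsilon=\rho^{f-1}$. An integer $n\ge1$ has $2^{n-1}$ compositions, so
$$b_{f-1}\le\sum_{\substack{n\ge1\\ n\equiv-1 \bmod f}}2^{n-1}\rho^n=\frac{\rho\,(2\rho)^{f-2}}{1-(2\rho)^f}\le\frac{4\rho}{7q^2}.$$
Here we used $(2\rho)^{f-2}\le 1/(2q^2)$ and $(2\rho)^f\le\frac18$. Since $b_1\ge\rho$, we get $b_1>q^2b_{f-1}$.

Let $\epsilon=\rho$. Then $b_{f-1}\ge\rho$, and
$$b_1=\sum_jc_jb_{1-j}\le\rho\sum_jb_j=\frac{\rho}{1-c}\le\frac{12}{5}\rho<q^2b_{f-1}.$$
The lemma follows.
\end{proof}

\begin{prop}\label{degree}
If $g\in\co(Y)$ and $m\in\Supp(g)$, then $\sum_im_i\ge0$.
\end{prop}

\begin{proof}
By Lemma \ref{forms} (2), $\sum_im_i=(1-c)\sum_i\phi_i(m)$. So it suffices to show that every $\phi_i$ is nonnegative on $\Supp(g)$.

Assume that this fails. Let $-\lambda<0$ be the minimum of $\phi_j(u)$ over all $j$ and all $u\in\Supp(g)$, and suppose that $\phi_i(m)=-\lambda$ with $m\in\Supp(g)$. Put $\psi_j=\phi_j+\lambda$. Then $\psi_j\ge0$ on $\Supp(g)$, and for all $u$ and $l$,
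\[\tag{a} u_l=\psi_l(u)-\sum_{j=1}^{f-1}c_j\psi_{l-j}(u)-(1-c)\lambda.\]
Since $\psi_i(m)=0$, it follows that $a:=-m_i>0$.

Let $m',m''$ and $n$ be as in Lemma \ref{string}. Both points have $i$-th coordinate $-a$. By Lemma \ref{forms} (3), $\psi_i$ vanishes at both. So (a) with $l=i$ gives
\[\tag{b} \sum_{j=1}^{f-1}c_j\psi_{i-j}(u)<a\qquad\text{for }u=m',m''.\]
Now apply (a) with $l=i-1$ to $m'$ and $m''$, and drop the nonpositive terms. We obtain
$$n=m'_{i-1}-m''_{i-1}\le\psi_{i-1}(m')+\sum_{j=1}^{f-1}c_j\psi_{i-1-j}(m'').$$
By (b), the first term is less than $a/c_1=a/\rho$. In the sum, the term with $j=f-1$ is zero because $\psi_i(m'')=0$. By Lemma \ref{forms} (1) and (b), the remaining terms add up to at most
$$\rho^{-1}\sum_{j=1}^{f-2}c_{j+1}\psi_{i-(j+1)}(m'')<a/\rho.$$
Hence $Na/q\le n<2a/\rho$. This says that $N<8q^{f/(f-2)}$, contrary to $(*)$.
\end{proof}

\subsection{} Let $\fm\subset R$ be the ideal generated by all $x_i$ and $\th_i$. Let $\hat R$ be the completion of $R$ at $\fm$, and let $\hat Y=Y\times_{\bar Y}\Spec\hat R$.

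\begin{cor}\label{notaffine}
Neither $Y$ nor $\hat Y$ is affine.
\end{cor}

\begin{proof}
If $Y$ is affine, then so is $\hat Y$. Suppose that $\hat Y$ is affine. The $x_i$ have no common zero on $\hat Y$, so they generate the unit ideal of $\co(\hat Y)$. By flat base change, $\co(\hat Y)=\co(Y)\otimes_R\hat R$. Therefore
$$\co(Y)/\fm\co(Y)=\co(\hat Y)/\fm\co(\hat Y)=0,$$
and $1=\sum_i(x_ig_i+\th_ig_i')$ for some $g_i,g_i'\in\co(Y)$.

Restrict this identity to the torus. Since $N>q$, both terms of $\th_i=x_i^{-q}P_i$ have positive total degree. By Proposition \ref{degree}, every term on the right then has positive total degree. This is a contradiction.
\end{proof}

\section{Truncation strata}

\subsection{}\label{defA} From now on $q$ is a power of $p$ and $k=\bar\FF_p$. In this section and the next, $N=e-1$ and $(*)$ is assumed. Consider the matrix
$$a(\beta,\gamma)=\begin{pmatrix}t-\beta\gamma&\beta^e\\[2pt]-\gamma^e&\sum_{j=0}^{e-1}t^j(\beta\gamma)^{e-1-j}\end{pmatrix}$$
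over $\ZZ[\beta,\gamma,t]$. Its determinant is $t^e$, and
$$a(\beta,\gamma)\big|_{t=0}=\begin{pmatrix}\beta\\\gamma^N\end{pmatrix}\begin{pmatrix}-\gamma&\beta^N\end{pmatrix}.$$
For $i\in\ZZ/f$ define
$$A_i=A_i(x,\th;t)=a(x_i,x_{i+1}^q)\begin{pmatrix}\th_{i+1}&-1\\1&0\end{pmatrix}.$$
This is a matrix over $\ZZ[x,\th,t]$ with determinant $t^e$. Let $\bar A_i$ be its value at $t=0$. A superscript $(q)$ means that all entries are raised to the $q$-th power.

\begin{lem}\label{family}
Let $y$ be a geometric point of $\bar Y$. Then

(1) $\bar A_i(y)\,\bar A_{i+1}(y)^{(q)}=0$ for all $i$.

(2) If $y$ lies in $Y$, then all $\bar A_i(y)$ are nonzero. Otherwise they are all zero.

(3) At $x=\th=0$ we have $A_i=\begin{pmatrix}0&-t\\t^{e-1}&0\end{pmatrix}$.
\end{lem}

\begin{proof}
On $\bar Y$ we have $x_i^N-x_{i+1}^q\th_{i+1}=-x_{i+2}^{q^2N}$. Hence
$$\bar A_i=\begin{pmatrix}x_i\\x_{i+1}^{qN}\end{pmatrix}\begin{pmatrix}-x_{i+2}^{q^2N}&x_{i+1}^q\end{pmatrix}.$$
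The column factor of $\bar A_{i+1}^{(q)}$ has entries $x_{i+1}^q$ and $x_{i+2}^{q^2N}$. It is killed by the row factor of $\bar A_i$, which proves (1). Part (2) follows from the same formula and \S\ref{defY} (a). Part (3) is immediate from the definition.
\end{proof}

\subsection{} We prove Theorem C. Take $f=3$ and $e=8q^3+1$, and regard $\bar Y$ as a closed subscheme of $\mathbb A^6_k$. Write $k((t))^n=V_0\oplus V_1\oplus V_2\oplus V'$, with $V_i=k((t))^2$ for $i\in\ZZ/3$. Let $b$ be the block matrix that maps $V_{i+1}$ to $V_i$ by $A_i$ and is the identity on $V'$. We show that

(a) the truncation of $b(y)$ is the same for all $y\in Y(k)$.

A block diagonal element $\diag(g_0,g_1,g_2,1)$ of $K$ acts by $\s$-conjugation through $A_i\mapsto g_i^{-1}A_i\s(g_{i+1})$. Choose $g_i\in GL_2(k)$ whose first column spans the image of $\bar A_i(y)$. By Lemma \ref{family}, the new blocks have the shape in Lemma \ref{normal}. So, up to left and right multiplication by $K_1$, they are $\tau_iw$ with $\tau_i\in GL_2(k)$ diagonal. Lang's theorem for the diagonal torus of $GL_2^3$, with its Frobenius twisted by the block matrix formed from $w$, allows us to take all $\tau_i=1$. This proves (a).

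Let $S\subset\mathbb A^6_k$ be the stratum with this truncation. The rank of $b(y)\bmod t$ depends only on the truncation. By Lemma \ref{family} (2), it is $n-3$ on $Y$ and $n-6$ on $\bar Y-Y$. Thus $S\cap\bar Y=Y$ as sets. If $S$ were affine, then the reduced scheme of $Y$ would be affine, and hence so would $Y$. This contradicts Corollary \ref{notaffine}.

\section{A family of abelian varieties}

\subsection{}\label{dJ} In this section $q=p$. Let $W=W(k)$, $R_0=k[[x_i,\th_i]]_{i\in\ZZ/f}$ and $\fS=W[[x_i,\th_i]]_{i\in\ZZ/f}$. Let $\s$ be the Frobenius lift on $\fS$ that raises each variable to the $p$-th power.

We use the following case of de Jong's theorem \cite[Main Theorem 1]{dJ}. The crystalline Dieudonn\'e functor is an anti-equivalence from $p$-divisible groups over $\Spf R_0$ to quadruples $(M,\nabla,F,V)$. Here $M$ is a finite free $\fS$-module, $\nabla$ is an integrable, topologically quasi-nilpotent connection, and $F:\s^*M\to M$ and $V:M\to\s^*M$ are horizontal with $FV=p$ and $VF=p$. The functor is compatible with duality. For the $p$-divisible group of an abelian scheme, $(M/pM,F)$ is the first de Rham cohomology with its Frobenius \cite{BBM}.

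\subsection{} Write $W\otimes_{\ZZ_p}\co=\prod_i\co_i$ and $\fS\otimes_{\ZZ_p}\co=\prod_i\fS_i$, so that $\s$ maps $\fS_{i+1}$ to $\fS_i$. Each $\co_i$ is a discrete valuation ring with residue field $k$. We may therefore choose a uniformizer $\varpi_i$ with $u_i:=p/\varpi_i^e\equiv1 \bmod\varpi_i$. Put
$$B_i=\diag(1,u_i)\,A_i(x^p,\th^p;\varpi_i)\in M_2(\fS_i),$$
where every variable has been replaced by its $p$-th power. Then $\det B_i=p$.

Let $M=\bigoplus_i\fS_i^2$. Let $F$ be given by $B=(B_i)$ and $V$ by the adjugate matrix $\adj B$. The determinant is a perfect alternating $\fS\otimes\co$-bilinear form on $M$, and $F$ multiplies it by $p$.

\begin{lem}\label{conn}
There is an $\co$-linear, integrable, topologically quasi-nilpotent connection on $M$ for which $F$, $V$ and the determinant form are horizontal.
\end{lem}

\begin{proof}
Write $\nabla=d+\G$, where $\G$ is a matrix of continuous $1$-forms over $\fS\otimes\co$. The map $F$ is horizontal if and only if $dB+\G B=B\,\s^*\G$, that is,
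\[\tag{a} \G=-\frac{dB}{p}\,\adj B+B\,\frac{\s^*\G}{p}\,\adj B.\]
The entries of $B$ are polynomials in the $p$-th powers of the variables, so $dB$ is divisible by $p$. For each variable $z$ we have $\s^*dz=pz^{p-1}dz$. Hence $\s^*/p$ preserves integrality on $1$-forms and strictly raises the order of vanishing at $x=\th=0$. So (a) has a unique solution. The map $V=pF^{-1}$ is then horizontal too.

The curvature $\Theta$ satisfies $\Theta=B(\s^*\Theta)B^{-1}$. Since $\det B$ is constant, $\tr\G=\s^*\tr\G$. Comparing orders of vanishing gives $\Theta=0$ and $\tr\G=0$. Thus $\nabla$ is integrable and preserves the determinant form.

Modulo $p$, the connection on $\s^*M$ is $d$, and the sequence
$$\s^*M\xrightarrow{F}M\xrightarrow{V}\s^*M$$
is exact. So for each variable $z$, the operator $\nabla(\partial_z)^p$ on $M/pM$ takes values in the image of $F$ and kills that image. Hence $\nabla(\partial_z)^{2p}M\subset pM$.
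\end{proof}

By \S\ref{dJ}, we obtain a $p$-divisible group $\mathcal G$ over $\Spf R_0$ with an action of $\co$. Multiply the determinant form by a generator of $\fd^{-1}\co$ and take the trace to $\fS$. This gives an $\co$-linear principal quasi-polarization of $\mathcal G$. With the same generator, we identify such quasi-polarizations with $\fd^{-1}$-polarizations of $p$-divisible groups.

\begin{lem}\label{point}
The special fiber of $\mathcal G$, with its action and polarization, is the $p$-divisible group of a point of $\cm(k)$.
\end{lem}

\begin{proof}
Let $D$ be the Dieudonn\'e module of the special fiber. By Lemma \ref{family} (3), $F^2D=pD$. Let $\mathcal E$ be a supersingular elliptic curve over $k$. Then $A'=\mathcal E\otimes_\ZZ\co_E$ has a natural $\fd^{-1}$-polarization and defines a point of $\cm(k)$. Let $D'$ be its Dieudonn\'e module.

Both $D[1/p]$ and $D'[1/p]$ have rank $2$ over $W\otimes_{\ZZ_p}E_\fp$ and are isoclinic of slope $1/2$. By the Dieudonn\'e-Manin classification they are $E_\fp$-linearly isomorphic. An isomorphism identifies the two alternating forms up to a scalar in $E_\fp^\times$. The automorphism group of $D[1/p]$ is the unit group of a quaternion algebra over $E_\fp$, possibly split, and it scales the form by the reduced norm. The reduced norm is surjective, so we may choose the isomorphism to respect the forms.

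Now $D$ is a self-dual, $\co$-stable Dieudonn\'e lattice in $D'[1/p]$. The corresponding abelian variety in the $p$-isogeny class of $A'$ inherits the action, the $\fd^{-1}$-polarization and the level structure.
\end{proof}

\subsection{} We prove Theorem A. By the Serre-Tate theorem, $\mathcal G$ determines a deformation of the point in Lemma \ref{point} over $\Spf R_0$, together with its action, polarization and level structure. This gives a homomorphism from the complete local ring of $\cm$ at that point to $R_0$. Hence we have a morphism $\Spec R_0\to\cm$, and the pullback of $(H,F)$ along it is $(M/pM,F)$.

Restrict this morphism to the closed subscheme $\Spec\hat R$. At a geometric point $y$ of $\Spec\hat R$, the map in (Z1) has matrix $\bar A_i(y^p)$, where $y^p$ is obtained by raising the coordinates to the $p$-th power. The schemes $\bar Y$ and $Y$ are defined over $\FF_p$. So $y^p$ lies in $\bar Y$, and it lies in $Y$ if and only if $y$ does. By Lemma \ref{family}, (Z2) holds at every $y$, and (Z1) holds exactly on $\hat Y$.

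Thus $Z\times_\cm\Spec\hat R$ and $\hat Y$ have the same reduced scheme. If $Z\to\cm$ were an affine morphism, then the noetherian scheme $\hat Y$ would be affine. This contradicts Corollary \ref{notaffine}. Finally, $\cm$ is separated, so any morphism from an affine scheme to $\cm$ is affine. Hence $Z$ is not affine. Theorem A is proved.

\subsection{} Let $\cm_0(\fp)\to\cm$ be the Hilbert modular variety with Iwahori level at $\fp$. Let $Z_0\subset\cm_0(\fp)$ be the Kottwitz-Rapoport stratum of the element $(w,\dots,w)$ in \S\ref{ekor}.

\begin{cor}\label{KR}
Under the assumptions of Theorem A, $Z_0$ is not affine.
\end{cor}

\begin{proof}
A geometric point of $\cm_0(\fp)$ is a point of $\cm$ together with a Dieudonn\'e submodule given by a line in each $H_i/\pi$. By \S\ref{ekor}, it lies in $Z_0$ if and only if it lies over $Z$ and these lines are the images of $F$. So $Z_0$ is closed in the preimage of $Z$, and $Z_0\to Z$ is proper and bijective, hence finite. If $Z_0$ were affine, then $Z$ would be affine by Chevalley's theorem.
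\end{proof}

\section{Small ramification}

\subsection{} In this section $e$ and $f$ are arbitrary. Consider chains of subbundles
$$H_i=\L_{i,0}\supset\L_{i,1}\supset\cdots\supset\L_{i,e}=C_i\qquad(i\in\ZZ/f)$$
such that each $\cl_{i,j}=\L_{i,j-1}/\L_{i,j}$ is a line bundle killed by $\pi$. They are parametrized by a projective scheme over $\cm$. The bundle $\L_{i,e-1}$ contains $\pi^{e-1}H_i$, which is the kernel of $\pi$ on $H_i$. So $\pi\L_{i,e-1}$ is a subbundle of $C_i$ of rank $e-1$. Let $\tilde Z$ be the reduced closed subscheme on which
\[\tag{a} F\big(\L_{i+1,1}^{(p)}\big)\subset\pi\L_{i,e-1}\qquad\text{for all }i.\]
Condition (a) implies (Z2), so the $p$-rank is zero on $\tilde Z$. By \S\ref{dp} (1), $\tilde Z$ is projective over $k$.

For $1\le j\le e-1$, multiplication by $\pi$ gives a map $s_{i,j}:\cl_{i,j}\to\cl_{i,j+1}$. Let $U\subset\tilde Z$ be the open subscheme on which all $s_{i,j}$ are nonzero.

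\begin{lem}\label{UZ}
The projection to $\cm$ induces an isomorphism $U\cong Z$.
\end{lem}

\begin{proof}
At a geometric point, all $s_{i,j}$ are nonzero if and only if each $H_i/C_i$ is cyclic. This is (Z1). In that case the chain is necessarily $\L_{i,j}=C_i+\pi^jH_i$, and $C_i$ is a direct summand of the $k[\pi]$-module $H_i$. Condition (a) then says that $F^2H$ lies in $\bigoplus_i\pi C_i$. Since $\pi C_i=C_i\cap\pi H_i$, this is (Z2). So $U$ maps bijectively to $Z$, and the formula for $\L_{i,j}$ defines the inverse morphism.
\end{proof}

\begin{lem}\label{class}
Let $d_j$ be the class of $\bigotimes_i(\cl_{i,j+1}\otimes\cl_{i,j}^{-1})$. In $\Pic(\tilde Z)\otimes\QQ$ we have
$$p\,[\omega]=\sum_{j=1}^{e-1}\Big(e-j-\frac{e}{p+1}\Big)d_j.$$
\end{lem}

\begin{proof}
By (a), $F$ induces a surjection $\cl_{i+1,1}^{\,p}\to C_i/\pi\L_{i,e-1}$ of line bundles. It is therefore an isomorphism, and
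$$\cl_{i,e}\otimes\cl_{i+1,1}^{\,p}\cong\det(\L_{i,e-1}/\pi\L_{i,e-1})\cong\det(\pi^{e-1}H_i)\cong\det(H_i/\pi H_i).$$
The middle isomorphism compares the cokernel and the kernel of $\pi$ on $\L_{i,e-1}$. By \S\ref{dp} (2), the square of the last line bundle is trivial.

Put $l_j=\sum_i[\cl_{i,j}]$. We have shown that $l_e+p\,l_1=0$. Since $d_j=l_{j+1}-l_j$, this gives $(p+1)l_1=-\sum_jd_j$. By \S\ref{dp} (3),
$$p\,[\omega]=\sum_{j=1}^el_j=e\,l_1+\sum_{j=1}^{e-1}(e-j)d_j.$$
The formula follows.
\end{proof}

\subsection{} We prove Theorem B. Each $d_j$ is trivial on $U$. By Lemmas \ref{UZ} and \ref{class}, the ample line bundle $\omega$ has finite order on $Z$. Hence $Z$ is quasi-affine.

Now let $e\le p$. Then all coefficients in Lemma \ref{class} are positive. So for a sufficiently divisible $r>0$, a monomial in the $s_{i,j}$ defines a section $s$ of $\omega^r$ on $\tilde Z$ whose nonvanishing locus is exactly $U$.

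Let $\tilde Z\to T\to\cm$ be the Stein factorization. Then $T$ is projective, $\omega$ is ample on $T$, and $s$ descends to $T$. Its nonvanishing locus $T_s$ is affine, and $U$ is the preimage of $T_s$. The morphism $U\to T_s$ is proper, and it is injective by Lemma \ref{UZ}. Hence it is finite, and $Z\cong U$ is affine.

\end{document}
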